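\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Smooth free boundaries via level sets]{The fractional obstacle problem with drift:\\ smoothness of the free boundary via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kukuljan's theorem that the free boundary in the obstacle problem for $(-\Delta)^s+b\cdot\nabla$, $s>\frac12$, is $C^\infty$ near regular points. The proof does not require $s$ to be irrational.

Instead of expanding the solution in powers of the distance, we differentiate its level sets. The layer cake formula shows that every derivative of the level sets is, up to a controlled error, a quotient of two solutions of linear equations for the original operator. A single boundary Harnack inequality, of order less than one, then bounds all these derivatives.
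\end{abstract}

\maketitle

\section{Introduction}

The value function of an optimal stopping problem for a stable process with constant drift $b\in\R^n$ solves
\begin{equation}\label{obstacle}
\min\{Lu+b\cdot\nabla u,\ u-\varphi\}=0\quad\text{in }\R^n,
\end{equation}
where $\varphi$ is a given obstacle and
\[
Lu(x)=\frac12\int_{\R^n}\big(2u(x)-u(x+y)-u(x-y)\big)K(y)\,dy .
\]
We consider kernels such that
\begin{equation}\label{kernel}
K\in C^\infty(\R^n\setminus\{0\})\text{ is even, positive and homogeneous of degree }-n-2s .
\end{equation}
The model case is $L=(-\Delta)^s$. The study of the free boundary $\partial\{u>\varphi\}$ has three parts:
\begin{enumerate}[(a)]
\item singling out its regular points;
\item proving that it is $C^{1,\alpha}$ near them;
\item passing from $C^{1,\alpha}$ to $C^\infty$.
\end{enumerate}

For $b=0$, parts (a) and (b) are carried out in \cite{CSS08,CRS17}. Part (c) is proved in \cite{KPS15,JN17,KRS19} for the fractional Laplacian and in \cite{AR20} for general kernels, with a second proof in \cite{BRW25}.

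For the fractional Laplacian with drift and $s>\frac12$, parts (a) and (b) are due to Petrosyan and Pop \cite{PP15} and to Garofalo, Petrosyan, Pop and Smit Vega Garcia \cite{GPPS17}. Kukuljan \cite{Ku21} proved (c) for irrational $s$. He expands solutions in the powers $d^{s+k(2s-1)+l}$ of the distance to the free boundary, and irrationality rules out resonances among these powers.

Svinger and Weidner \cite{SW26} have recently treated the closely related parabolic problem without such expansions. They flatten the free boundary and take tangential incremental quotients in two nonlocal equations with variable kernels, one of them with degenerate weights, proving a boundary estimate for each. Their main theorems are not stated for \eqref{obstacle}, but we expect their method to apply to it, for rational $s$ as well.

We give a much shorter argument, which uses only the translation invariant operator
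\[
A:=L+b\cdot\nabla .
\]

\begin{theorem}\label{main}
Let $L=(-\Delta)^s$ with $s\in(\frac12,1)$, let $b\in\R^n$ and $\varphi\in C_c^\infty(\R^n)$, and let $u$ solve \eqref{obstacle}. Then every regular free boundary point has a neighbourhood in which $\partial\{u>\varphi\}$ is a $C^\infty$ hypersurface.
\end{theorem}

For irrational $s$ this is \cite[Theorem 1.1]{Ku21}. Regular points may be understood either as in \cite[Definition 1.1]{GPPS17} or as in \cite[Section 7]{Ku21}. The passage from $C^1$ to $C^\infty$ works for all kernels \eqref{kernel}; see Theorem \ref{general}. The only result on nonlocal equations that we quote for this passage is the basic Liouville theorem in a half-space, without drift.

\subsection{Strategy of the proof}

Put $w=u-\varphi$ and $h=\partial_nw$. Near a regular point $h$ is comparable to $d^s$, and the level sets $\{w=t\}$ are graphs $x_n=\phi(x',t)$ which tend to the free boundary as $t\downarrow0$. It suffices to bound, for each horizontal direction $e$, the functions
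\[
\psi_k(x)=(\partial_e^k\phi)(x',w(x)).
\]
We show by induction that they are all $C^{1-\eps}$ up to the free boundary, for every $\eps>0$.

For $\psi_1=-\partial_ew/h$ this is a boundary Harnack inequality. For $\psi_2$ one has, whatever the constant $c$,
\[
h\psi_2=-(\partial_e+c\,\partial_n)^2w+\partial_n\big[h\,(\psi_1-c)^2\big].
\]
The operator $A$ maps the first term on the right to a function that is smooth up to the free boundary, because $A$ commutes with derivatives. To estimate the second term near a point $x_0$ we take $c=\psi_1(x_0)$. That term then vanishes to order almost $1+s$, which is exactly the error that the same boundary Harnack inequality tolerates. Hence $\psi_2$ is $C^{1-\eps}$ too. The layer cake formula gives an identity of this kind for every $k$ (Lemma \ref{identity}), so the argument repeats unchanged. The improved regularity of the domain is never used.

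Several ingredients come from earlier work. The function $\phi$ is a partial hodograph transform, as in Kinderlehrer and Nirenberg \cite{KN77}; such transforms are applied to the extension problem in \cite{KPS15,KRS19}. Deriving higher regularity from boundary Harnack inequalities goes back to De Silva and Savin \cite{DS15}. The observation that high regularity is needed only in tangential directions is central to \cite{Ku21,BRW25,SW26}. With all constants equal to zero, our identity is a form of Lagrange's inversion formula. Our contribution is to use it with frozen constants, which makes a higher order linear theory unnecessary.

\subsection{A boundary Harnack inequality for equations with drift}

Let
\begin{equation}\label{domain}
\Omega=\{x_n>g(x')\},\quad g\in C_c^1(\R^{n-1}),\quad g(0)=0,\qquad d=\operatorname{dist}(\cdot,\Omega^c).
\end{equation}
For $p\in\R$ we write $v\in S^p$ if $v$ is smooth in $\Omega\cap B_1$ and
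\[
|D^jv|\le C_{j,\rho}\,d^{\,p-j}\quad\text{in }\Omega\cap B_\rho,\qquad\text{for all }j\ge0\text{ and }\rho<1 .
\]

\begin{theorem}\label{harnack}
Let $s\in(\frac12,1)$ and $\eps\in(0,\frac12)$, and assume \eqref{kernel} and \eqref{domain}. Let $h\in L^\infty(\R^n)$ satisfy
\[
|h|\le Cd^s\ \text{ in }\R^n,\qquad h\ge c_0d^s\ \text{ in }B_2,\qquad Ah=F\ \text{ in }\Omega\cap B_2,
\]
where $c_0>0$ and $F\in C^\infty(\overline{B_2})$. Let $v$ vanish outside $\Omega$ and have compact support in $B_1$. If
\[
v\in S^{s-\eps}\quad\text{and}\quad\nabla Av\in S^{-s-\eps},
\]
then $\nabla(v/h)\in S^{-\eps}$.
\end{theorem}

In particular $v/h$ is $C^{1-\eps}$ up to the boundary. For small $\eps$ this exceeds the exponent $2s-1$ of \cite[Theorem 1.2]{Ku21}, which is described there as optimal. The terms $d^{s+k(2s-1)}$ do limit the regularity of $h/d^s$. However, for a fixed drift their coefficients are proportional to that of $d^s$, so they cancel in a quotient of two solutions. Related parabolic estimates appear in \cite{Ku23}. We prove Theorem \ref{harnack} by the familiar method of blow-up and compactness \cite{Si97,RS16}.

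\subsection{Organization of the paper}

Section 2 fixes the notation and recalls the Liouville theorem. Section 3 proves Theorem \ref{harnack}, and Section 4 proves Theorem \ref{main}. The appendix records an elementary fact about Lipschitz epigraphs.

\section{Notation and preliminaries}

Throughout, $s\in(\frac12,1)$ and $K$ satisfies \eqref{kernel}. We take $n\ge2$, since for $n=1$ there is nothing to prove. We write $x=(x',x_n)$, and $B_r'$ denotes a ball in $\R^{n-1}$.

Since $d\le1$ in $B_1$, we have $S^p\subset S^q$ for $p\ge q$. Also $S^pS^q\subset S^{p+q}$ and $\nabla S^p\subset S^{p-1}$. We often use that $d(x)\le d(x_0)+|x-x_0|$.

Equations are understood in the sense of distributions. For $\zeta\in C_c^\infty(\R^n)$ one has
\begin{equation}\label{decay}
|D^jL\zeta(x)|\le C(1+|x|)^{-n-2s-j},
\end{equation}
so $AV$ is defined when $\int|V|(1+|x|)^{-n-2s}<\infty$. It is also defined when $V$ is a compactly supported distribution. The operator $A$ commutes with derivatives, and
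\begin{equation}\label{far}
AV=-K*V\quad\text{outside }\supp V .
\end{equation}

For a unit vector $\nu$ put $\ell(x)=(x\cdot\nu)_+$ and $\Pi=\{\ell>0\}$. It is classical that $L\ell^s=0$ in $\Pi$. We need the converse.

\begin{theorem}[{\cite[Theorem 4.1]{RS16}}]\label{liouville}
Let $V\in C(\R^n)\cap C^\infty(\Pi)$ vanish outside $\Pi$ and satisfy $LV=0$ in $\Pi$. If $|V|\le C(1+|x|)^q$ for some $q<2s$, then $V$ is a multiple of $\ell^s$.
\end{theorem}

\section{Estimates for linear equations}

\subsection{Interior estimates}

The following lemma is interior regularity in scaled form. Part (ii) involves only the derivatives of $AV$, and this allows growth up to order $2s+1$.

\begin{lemma}\label{interior}
Let $x_0\in\R^n$, $0<r\le1$ and $q\ge0$. Let $V\in L^\infty(\R^n)$ satisfy
\[
|V(x)|\le C_0(r+|x-x_0|)^q\quad\text{in }\R^n .
\]
\begin{enumerate}[(i)]
\item If $|D^jV|\le C_jr^{q-j}$ in $B_{r/2}(x_0)$ for all $j\ge1$, then
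\[
|D^jAV(x_0)|\le C_j'r^{q-2s-j}\quad\text{for all }j\geq 0\text{ with }j>q-2s .
\]
\item If $q<2s+1$ and $|D^jAV|\le C_jr^{q-2s-j}$ in $B_{r/2}(x_0)$ for all $j\ge1$, then $V$ is smooth near $x_0$ and
\[
|D^jV(x_0)|\le C_j'r^{q-j}\quad\text{for all }j\ge0 .
\]
\end{enumerate}
The constants $C_j'$ depend only on $j,n,s,K,q$, the sequence $(C_i)$ and an upper bound for $|b|$.
\end{lemma}

\begin{proof}
Replacing $V$ by $r^{-q}V(x_0+r\,\cdot)$ and $b$ by $r^{2s-1}b$, we may assume $x_0=0$ and $r=1$. Let $V_0=\chi V$, where $\chi\in C_c^\infty(B_{1/2})$ equals $1$ in $B_{1/3}$. By \eqref{far}, for $j>q-2s$,
\[
|D^jA(V-V_0)|\le C\int_{|y|>1/3}|y|^{q-n-2s-j}\,dy\le C\quad\text{in }B_{1/4}.
\]
In case (i) all derivatives of $V_0$, and hence of $AV_0$, are bounded, and the claim follows.

In case (ii) the display bounds $D^jAV_0$ in $B_{1/4}$ for all $j\ge1$. The integral of $AV_0$ against a fixed bump function is bounded by $C\|V_0\|_{L^\infty}$, so $AV_0$ itself is bounded in $B_{1/4}$ too. It is also bounded in $H^{-2}(\R^n)$.

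The rest is ordinary elliptic regularity. The symbol of $A$ is $a(\xi)=a_0(\xi)+ib\cdot\xi$, where $a_0$ is homogeneous of degree $2s>1$, and smooth and positive for $\xi\neq0$. Let $\theta\in C_c^\infty(\R^n)$ equal $1$ near $0$. Then $(1-\theta)/a$ is a symbol of order $-2s$, uniformly for bounded $b$. Its convolution kernel $G$ is therefore integrable, and smooth with rapidly decreasing derivatives away from the origin \cite[Chapter VI, \S4]{St93}. The formula $V_0=G*AV_0+\check\theta*V_0$ now bounds all derivatives of $V_0$ in $B_{1/8}$.
\end{proof}

\subsection{The boundary Harnack estimate}

Fix $\eps\in(0,\frac12)$. We improve a bound $d^{\alpha-1}$ for $\nabla(v/h)$ to $d^{\beta-1}$ twice, with
\begin{equation}\label{pairs}
(\alpha,\beta)=(-\eps,\tfrac12)\qquad\text{and then}\qquad(\alpha,\beta)=(\tfrac12,1-\eps).
\end{equation}
Stopping at $\frac12$ keeps both blow-up limits within reach of Theorem \ref{liouville}.

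\begin{lemma}\label{flat}
Let $(\alpha,\beta)$ be one of the pairs \eqref{pairs}. Let $Q\in C^\infty(\Pi)$, and let $V=\ell^sQ$, extended by zero. Suppose that
\[
|\nabla Q|\le C(\ell^{\alpha-1}+\ell^{\beta-1}),\qquad|V|\le C\ell^{s-\eps}(1+|x|)^{\beta+\eps},
\]
and that $\int V\,\nabla L\zeta=0$ for all $\zeta\in C_c^\infty(\Pi)$. Then $Q$ is constant.
\end{lemma}

\begin{proof}
For the first pair, $V$ is continuous and grows at most like $|x|^{s+1/2}$, where $s+\frac12<2s$. So $LV$ is defined, and it equals a constant $\lambda$ in $\Pi$. Take $\zeta\in C_c^\infty(\Pi)$ with $\int\zeta=1$. Testing with $R^{-n}\zeta(x/R)$ gives
\[
\lambda=R^{-2s}\int V(Ry)\,L\zeta(y)\,dy=O(R^{1/2-s})\quad\text{as }R\to\infty .
\]
Hence $\lambda=0$, and Theorem \ref{liouville} applies to $V$.

For the second pair, $V$ is continuous and locally $W^{1,1}$. If $\tau\perp\nu$, then
\begin{equation}\label{tangential}
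|\partial_\tau V|\le C(\ell^{s-1/2}+\ell^{s-\eps}).
\end{equation}
Thus $\partial_\tau V$ is continuous, and an integration by parts, justified by \eqref{decay}, gives $L\partial_\tau V=0$ in $\Pi$. By Theorem \ref{liouville}, $\partial_\tau V$ is a multiple of $\ell^s$. Letting $\ell\to\infty$ in \eqref{tangential} shows that it is zero.

So $Q$ is a function of $\ell$ alone, and it has a limit as $\ell\downarrow0$. Since $L\ell^s=0$ in $\Pi$, we may subtract this limit and assume $|Q|\le C(\ell^{1/2}+\ell^{1-\eps})$. Then \eqref{tangential} holds for $\tau=\nu$ as well, and the same argument gives $\partial_\nu V=0$. Hence $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Lemma \ref{interior}(ii), with $r=d(x_0)$ and $q=s$, gives $h\in S^s$. Hence $1/h\in S^{-s}$ and $Q:=v/h\in S^{-\eps}$. We extend $Q$ by zero to $\Omega\setminus B_1$.

Fix $\rho<1$ with $\supp v\subset B_\rho$. For $x_0\in\Omega\cap\supp v$ put
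\[
V_{x_0}=v-Q(x_0)h=(Q-Q(x_0))\,h .
\]
Since $|Q(x_0)|\le Cd(x_0)^{-\eps}$, for all $j\ge1$ we have
\begin{equation}\label{rhs}
|D^jAV_{x_0}|\le C_j\big(d^{\,1-s-\eps-j}+d(x_0)^{1-s-\eps-j}\big)\quad\text{in }\Omega\cap B_\rho .
\end{equation}

\emph{Step 1.} We claim that, for each pair in \eqref{pairs}, the bound $|\nabla Q|\le Cd^{\alpha-1}$ in $\Omega$ implies $|\nabla Q|\le Cd^{\beta-1}$ in $\Omega$.

The numbers
\[
N_i=\sup_\Omega\frac{|\nabla Q|}{d^{\beta-1}+i^{-1}d^{\alpha-1}},\qquad i=1,2,\dots,
\]
are finite and nondecreasing, and it suffices to show that they are bounded. Suppose that $N_i\to\infty$. Choose points $x_i$ where the quotient is at least $N_i/2$, and put $r_i=d(x_i)$ and $m_i=|\nabla Q(x_i)|$. Then
\begin{equation}\label{mi}
\tfrac12N_ir_i^{\beta-1}\le m_i\le Cr_i^{\alpha-1},
\end{equation}
so $r_i\to0$. Define
\[
d_i(x)=\frac{d(x_i+r_ix)}{r_i},\qquad h_i(x)=\frac{h(x_i+r_ix)}{r_i^s},\qquad Q_i(x)=\frac{Q(x_i+r_ix)-Q(x_i)}{r_im_i},
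\]
and let $V_i=h_iQ_i=r_i^{-1-s}m_i^{-1}V_{x_i}(x_i+r_i\,\cdot)$. By the choice of $x_i$,
\begin{equation}\label{Qi}
Q_i(0)=0,\qquad|\nabla Q_i(0)|=1,\qquad|\nabla Q_i|\le2(d_i^{\alpha-1}+d_i^{\beta-1}).
\end{equation}
Lemma \ref{paths} gives $|Q_i|\le C(d_i^{-\eps}+1+|x|^\beta)$. As $d_i\le1+|x|$, we obtain
\begin{equation}\label{growth}
|h_i|\le Cd_i^s,\qquad|V_i|\le Cd_i^{s-\eps}(1+|x|)^{\beta+\eps}\le C(1+|x|)^{s+\beta}.
\end{equation}

Since $g$ is $C^1$, along a subsequence $d_i\to(1+x\cdot\nu)_+$ locally uniformly, for some unit vector $\nu$. Let $\Pi'=\{x\cdot\nu>-1\}$ and $A_i=L+r_i^{2s-1}b\cdot\nabla$. On compact subsets of $\Pi'$, the functions $A_ih_i=r_i^sF(x_i+r_i\,\cdot)$ tend to zero with all derivatives. On the same sets, \eqref{rhs} and \eqref{mi} give, for $j\ge1$,
\[
|D^jA_iV_i|\le Cr_i^{-\eps}m_i^{-1}\le Cr_i^{1-\eps-\beta}N_i^{-1}\longrightarrow0 .
\]

By Lemma \ref{interior}(ii) and \eqref{growth}, along a further subsequence $h_i\to h_\infty$ and $V_i\to V_\infty$ in $C^\infty_{\rm loc}(\Pi')$ and pointwise in $\R^n$. Both limits are continuous and vanish outside $\Pi'$. Dominated convergence, based on \eqref{decay} and \eqref{growth}, yields
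\[
\int h_\infty\,L\zeta=0,\qquad\int V_\infty\,\nabla L\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(\Pi').
\]
By Theorem \ref{liouville}, $h_\infty=\kappa(1+x\cdot\nu)_+^s$, and the lower bound on $h$ gives $\kappa\ge c_0$. Hence $Q_i\to Q_\infty=V_\infty/h_\infty$ in $C^\infty_{\rm loc}(\Pi')$. By \eqref{Qi} and \eqref{growth}, Lemma \ref{flat} applies after a translation and shows that $Q_\infty$ is constant. This contradicts $|\nabla Q_\infty(0)|=1$.

\emph{Step 2.} Applying Step 1 twice, we get $|\nabla Q|\le Cd^{-\eps}$. By Lemma \ref{paths}, $Q\in C^{1-\eps}(\overline\Omega)$. Therefore, with $r=d(x_0)$,
\[
|V_{x_0}(x)|\le C(r+|x-x_0|)^{1+s-\eps}\quad\text{in }\R^n .
\]
We need only consider small $r$, for which $B_{r/2}(x_0)\subset B_\rho$. Then \eqref{rhs} and Lemma \ref{interior}(ii) give $|D^jV_{x_0}(x_0)|\le C_jr^{1+s-\eps-j}$ for all $j\geq0$. Multiplying $V_{x_0}$ by $1/h\in S^{-s}$, we conclude that $|D^jQ(x_0)|\le C_jr^{1-\eps-j}$ for all $j\ge1$.
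\end{proof}

\section{Smoothness of the free boundary}

If $u$ solves \eqref{obstacle}, then $w=u-\varphi$ is nonnegative and $Aw=f$ in $\{w>0\}$, where $f=-A\varphi$ is smooth. We first prove a local theorem about such functions, and then check its hypotheses at the regular points of \cite{GPPS17}.

\subsection{General kernels}

\begin{theorem}\label{general}
Let $s\in(\frac12,1)$ and $b\in\R^n$, let $K$ satisfy \eqref{kernel}, and let $\int|w|(1+|x|)^{-n-2s}<\infty$. Assume that, in a neighbourhood of the origin,
\begin{enumerate}[(H1)]
\item $w$ is nonnegative and $C^1$, and $\{w>0\}=\{x_n>g(x')\}$ with $g\in C^1$ and $g(0)=0$;
\item $Aw=f$ in $\{w>0\}$, where $f$ is smooth in the whole neighbourhood;
\item $|\nabla w|\le Cd^s$, where $d$ is the distance to $\{w=0\}$;
\item $\partial_nw\ge c_0d^s$ for some $c_0>0$.
\end{enumerate}
Then $g$ is $C^\infty$ near the origin.
\end{theorem}

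We begin with some normalizations. Cutting off $g$, we obtain a domain $\Omega$ as in \eqref{domain} which agrees with $\{w>0\}$ near $0$. Next we multiply $w$ by a cutoff function with small support, equal to $1$ near $0$. By \eqref{far}, this changes $f$ near $0$ by a smooth function. So we may assume that
\begin{equation}\label{global}
w\in C_c^1(\R^n),\qquad|w|\le Cd^{1+s},\quad|\nabla w|\le Cd^s\quad\text{in }\R^n .
\end{equation}

Near $0$, the function $w$ is smooth in $\Omega$ by Lemma \ref{interior}(ii), and $h:=\partial_nw$ is positive there. Hence there is $T>0$ such that, for small $x'$ and $0<t<T$, the equation $w(x',x_n)=t$ has a unique small solution $x_n=\phi(x',t)$. The function $\phi$ is smooth, and $\phi(x',t)\downarrow g(x')$ as $t\downarrow0$.

After a dilation, which only rescales $b$, $f$ and the constants, we may assume that (H1)--(H4) hold in a neighbourhood of $\overline{B_2}$, that $\phi$ is defined in $B_1'\times(0,T)$, and that $w<T$ in $B_1$. The layer cake formula then reads
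\begin{equation}\label{cake}
w(x)=\int_0^T\mathbf 1_{\{x_n>\phi(x',t)\}}\,dt,\qquad x\in B_1 .
\end{equation}
The function $h$ satisfies the hypotheses of Theorem \ref{harnack}, with $F=\partial_nf$. Moreover \eqref{global} and Lemma \ref{interior}(ii), with $q=1+s$, give
\begin{equation}\label{wS}
w\in S^{1+s}.
\end{equation}

Fix a unit vector $e\in\R^{n-1}$, and put $\psi_k(x)=(\partial_e^k\phi)(x',w(x))$ for $x\in\Omega\cap B_1$ and $k\geq1$. Differentiating along a level set, we find
\begin{equation}\label{recursion}
\psi_1=-\frac{\partial_ew}{h}\in S^0,\qquad\psi_{k}=\partial_e\psi_{k-1}+\psi_1\,\partial_n\psi_{k-1}\quad(k\ge2).
\end{equation}
Products containing the factor $h$ are extended by zero outside $\Omega$.

For fixed $k\ge1$, the chain rule for functions of one variable has the form
\begin{equation}\label{chain}
\frac{d^k}{d\tau^k}Z(y(\tau))=Z'(y)\,y^{(k)}+\sum_{m=2}^kZ^{(m)}(y)\,P_m\big(y',\dots,y^{(k-1)}\big).
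\end{equation}
All we need to know about $P_m$ is that it is a homogeneous polynomial of degree $m$. Given $c=(c_1,\dots,c_{k-1})\in\R^{k-1}$, let $p(\tau)=\sum_{j=1}^{k-1}c_j\tau^j/j!$ and
\[
\mathcal D_cV(x)=\frac{d^k}{d\tau^k}\Big|_{\tau=0}V\big(x'+\tau e,\ x_n+p(\tau)\big).
\]
This is a differential operator of order $k$. Its coefficients are constant in $x$ and polynomial in $c$.

\begin{lemma}\label{identity}
Suppose that $\psi_1,\dots,\psi_{k-1}\in S^0$ and $\psi_k\in S^{-1/2}$. Then, for every $c\in\R^{k-1}$,
\[
h\psi_k=-\mathcal D_cw-\sum_{m=2}^k(-\partial_n)^{m-1}\big[h\,P_m(\psi_1-c_1,\dots,\psi_{k-1}-c_{k-1})\big]
\]
as distributions in the whole ball $B_1$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_1)$ and $Z(x)=\int_{x_n}^\infty\zeta(x',\sigma)\,d\sigma$. By \eqref{cake}, for small $\tau$,
\[
\int w\big(x'+\tau e,x_n+p(\tau)\big)\zeta(x)\,dx=\int_0^T\!\!\int Z\big(x',\phi(x'+\tau e,t)-p(\tau)\big)\,dx'\,dt .
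\]
We differentiate $k$ times at $\tau=0$. The left side gives $\langle\mathcal D_cw,\zeta\rangle$.

On the right, the $\tau$-derivatives of the integrand vanish unless the point $z=(x'+\tau e,\phi(x'+\tau e,t))$ lies in a fixed compact subset of $B_1$. There $t=w(z)\le Cd(z)$, so the derivatives of orders $1,\dots,k$ are bounded by $Cd(z)^{-1/2}\le Ct^{-1/2}$. We may therefore differentiate under the integral. Using \eqref{chain} and $\partial_nZ=-\zeta$, and then substituting $t=w(x)$, $dt=h\,dx_n$, we get
\[
\langle\mathcal D_cw,\zeta\rangle=-\int_\Omega\Big(\zeta\,\psi_k+\sum_{m=2}^k\partial_n^{m-1}\zeta\;P_m(\psi_1-c_1,\dots,\psi_{k-1}-c_{k-1})\Big)h\,dx .\qedhere
\]
\end{proof}

\begin{proposition}\label{induction}
For every $k\ge1$ and every $\eps\in(0,\frac12)$ we have $\nabla\psi_k\in S^{-\eps}$.
\end{proposition}

\begin{proof}
Assume the statement for all smaller indices, which for $k=1$ is no assumption, and fix $\eps$. For $j<k$ we have $\nabla\psi_j\in S^{-\eps/k}$. By Lemma \ref{paths}, these $\psi_j$ belong to $S^0$ and are locally $C^{1-\eps/k}$ in $\overline\Omega\cap B_1$. By \eqref{recursion}, $\psi_k\in S^{-\eps}$. In particular Lemma \ref{identity} applies.

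Let $\eta\in C_c^\infty(B_1)$ and $v=\eta h\psi_k\in S^{s-\eps}$. We claim that
\begin{equation}\label{claim}
\nabla Av\in S^{-s-\eps}.
\end{equation}
Once this is known, Theorem \ref{harnack} gives $\nabla(\eta\psi_k)\in S^{-\eps}$. Since $\eta$ is arbitrary, the proposition follows.

To prove \eqref{claim}, fix $\rho<1$ and $\chi\in C_c^\infty(B_1)$ with $\chi=1$ near $\overline{B_\rho}$. Given $x_0\in\Omega\cap B_\rho$, put $r=d(x_0)$ and $c_j=\psi_j(x_0)$ for $j<k$. The $c_j$ are bounded independently of $x_0$, as are all constants below. Define
\begin{align*}
V_1&=(\eta-\eta(x_0))\,\chi h\psi_k,\\
V_m&=\chi h\,P_m(\psi_1-c_1,\dots,\psi_{k-1}-c_{k-1}),\qquad2\le m\le k .
\end{align*}
The factor $\eta-\eta(x_0)$ vanishes at $x_0$ to order $1$, and each factor $\psi_j-c_j$ vanishes there to order $1-\eps/k$. Since $P_m$ is homogeneous of degree $m$, Leibniz' rule gives, for $1\le m\le k$ and $j\geq1$,
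\begin{align*}
|V_m(x)|&\le C(r+|x-x_0|)^{s+m-\eps}&&\text{in }\R^n,\\
|D^jV_m|&\le C_jr^{s+m-\eps-j}&&\text{in }B_{r/2}(x_0).
\end{align*}
We apply Lemma \ref{interior}(i) with $q=s+m-\eps$. For $j\ge1$ we have $j+m-1>q-2s$, and so
\begin{equation}\label{Vm}
|D^{j+m-1}AV_m(x_0)|\le C_jr^{1-s-\eps-j}.
\end{equation}

Now define $E$ by
\[
v=V_1-\eta(x_0)\Big(\mathcal D_cw+\sum_{m=2}^k(-\partial_n)^{m-1}V_m\Big)+E .
\]
By Lemma \ref{identity}, $E$ vanishes in the interior of $\{\chi=1\}$. By its definition, it is a sum of derivatives of order at most $k$ of uniformly bounded functions supported in a fixed ball. So by \eqref{far}, every derivative of $AE$ is uniformly bounded in $B_\rho$. The same is true of $A\mathcal D_cw=\mathcal D_cf$ in $\Omega\cap B_\rho$. Together with \eqref{Vm}, this gives
\[
|D^jAv(x_0)|\le C_jr^{1-s-\eps-j}\qquad\text{for all }j\ge1,
\]
which is \eqref{claim}.
\end{proof}

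\begin{proof}[Proof of Theorem \ref{general}]
Choose $\delta>0$ such that $(x',\phi(x',t))\in B_{1/2}$ for $|x'|<\delta$ and $0<t<\delta$. By Proposition \ref{induction} and Lemma \ref{paths}, each $\psi_k$ is bounded in $\Omega\cap B_{1/2}$. Thus $\partial_e^k\phi$ is bounded in $B_\delta'\times(0,\delta)$, for every $k$ and $e$. By polarization, every partial derivative of order $k$ in $x'$ is a finite linear combination of operators $\partial_e^k$. So the functions $\phi(\cdot,t)$ are bounded in $C^k(B_\delta')$ for every $k$, uniformly in $t\in(0,\delta)$. Their limit $g$ is therefore smooth in $B_\delta'$.
\end{proof}

\subsection{The fractional Laplacian}

Let $L=(-\Delta)^s$, and let $0$ be a regular free boundary point in the sense of \cite{GPPS17}. We quote the following facts about $w=u-\varphi$, which make up parts (a) and (b) of the introduction.
\begin{enumerate}[(R1)]
\item $w\in C^{1+s}(\R^n)$ \cite[Theorem 1.1]{PP15}.
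\item After a rotation, $\{w>0\}=\{x_n>g(x')\}$ near $0$, with $g\in C^{1,\alpha}$ for some $\alpha>0$ \cite[Theorem 1.3]{GPPS17}.
\item As $r\downarrow0$, $r^{-1-s}w(rx)\to a(x\cdot\nu)_+^{1+s}$ uniformly in $B_{1/8}$, for some $a>0$ and some unit vector $\nu$ \cite[Sections 3 and 5]{GPPS17}.
\end{enumerate}
We also use the first order expansion for equations without drift \cite[Proposition 3.2]{RS17}.
\begin{enumerate}[(R1),start=4]
\item Let $0<\alpha<s$, and let $\Omega$ be a $C^{1,\alpha}$ domain with $0\in\partial\Omega$. Let $h$ be bounded and continuous. Suppose that, near $0$, $h=0$ outside $\Omega$ and $|Lh|\le Cd^{\alpha-s}$ in $\Omega$. Then there are a function $\tilde d$ comparable to $d$, numbers $\kappa(z)$ and a constant $C$ such that, for all $x$ and all $z\in\partial\Omega$ near $0$,
\[
|h(x)-\kappa(z)\tilde d^s(x)|\le C|x-z|^{s+\alpha}.
\]
\end{enumerate}

The following verification is the one in \cite[Section 7.2]{Ku21}, included for completeness.

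\begin{lemma}\label{regular}
At a regular point in the sense of \cite{GPPS17}, the function $w$ satisfies \textup{(H1)--(H4)}.
\end{lemma}

\begin{proof}
Conditions (H1) and (H2) follow from (R1), (R2) and the equation. Since $w\ge0$, its gradient vanishes on $\{w=0\}$, so (R1) gives (H3).

The proof of \eqref{wS} did not use (H4). Hence $h=\partial_nw$ satisfies, in $\{w>0\}$ near $0$,
\[
|Lh|=|\partial_nf-b\cdot\nabla h|\le Cd^{s-1}.
\]
We may decrease $\alpha$ so that $\alpha\le2s-1$, and then (R4) applies. Comparing the expansions at $z$ and at $0$ at the point $x=|z|e_n$, we get $|\kappa(z)-\kappa(0)|\le C|z|^\alpha$.

If $\kappa(0)\le0$, then $h\le C|x|^{s+\alpha}$. Integrating vertically from the free boundary gives $w\le C|x|^{1+s+\alpha}$, which contradicts (R3). So $\kappa(z)\ge\kappa(0)/2>0$ near $0$. Taking for $z$ a boundary point closest to $x$, we conclude that
\[
h(x)\ge\tfrac12\kappa(0)\,\tilde d^s(x)-Cd^{s+\alpha}(x)\ge c_0d^s(x)
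\]
near $0$, for some $c_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Translate the regular point to the origin. After a rotation, $w=u-\varphi$ satisfies (H1)--(H4). This holds by definition if the point is regular in the sense of \cite[Section 7]{Ku21}, and by Lemma \ref{regular} if it is regular in the sense of \cite{GPPS17}. Theorem \ref{general} gives the result.
\end{proof}

\appendix
\section{Integration along curves}

\begin{lemma}\label{paths}
Let $\Omega$ be the epigraph of a Lipschitz function $g$, and let $d=\operatorname{dist}(\cdot,\Omega^c)$. Any $x,y\in\Omega$ are joined by a curve $\gamma\subset\Omega$ of length at most $C|x-y|$ such that
\[
\int_\gamma d^{\,\alpha-1}\le
\begin{cases}
C|x-y|^\alpha&\text{if }0<\alpha<1,\\
C\big(d(x)^\alpha+d(y)^\alpha\big)&\text{if }\alpha<0,
\end{cases}
\]
where $C$ depends only on $\alpha$ and the Lipschitz constant of $g$.

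In particular, if $\Omega$ is as in \eqref{domain} and $\nabla\psi\in S^{-\eps}$ with $0<\eps<1$, then $\psi\in S^0$ and $\psi\in C^{1-\eps}(\overline\Omega\cap B_\rho)$ for every $\rho<1$.
\end{lemma}

\begin{proof}
Let $H=(2+\operatorname{Lip}g)|x-y|$, and let $\gamma$ be the polygonal curve through $x$, $x+He_n$, $y+He_n$ and $y$. In $\Omega$, the distance $d(z)$ is comparable to $z_n-g(z')$. Hence $d\ge C^{-1}(d(x)+\sigma)$ on the first two segments, where $\sigma$ is arc length from $x$. The same holds on the last segment with $y$ in place of $x$. Integrating in $\sigma$ gives both bounds.

For the last assertion, note that if $x,y\in\Omega\cap B_\rho$ are close enough, then $\gamma\subset B_{(1+\rho)/2}$, and so $|\psi(x)-\psi(y)|\le C|x-y|^{1-\eps}$. Thus $\psi$ is uniformly continuous on the bounded set $\Omega\cap B_\rho$. It is therefore bounded there, and the H\"older bound extends to all pairs of points.
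\end{proof}

\end{document}
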